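\documentclass[11pt,twoside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ah}{\mathcal{A}^h}
\newcommand{\cm}{\mathcal{C}(M)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\del}{\partial}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\vol}{Vol}

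\begin{document}

\title[A discrete min-max construction of PMC hypersurfaces]{On a discrete min-max construction of PMC hypersurfaces in complete manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n+1}$, $n\geq 2$, be complete with sublinear volume growth, and let $h$ be a smooth integrable function whose width $W^h(M)$ is positive. Chambers, Dey, Liokumovich, Zhou and Zhu showed that $M$ contains a hypersurface of finite positive area and mean curvature $h$, smooth and almost embedded away from a set of dimension at most $n-7$. We give a short proof of their theorem which does not rely on any earlier min-max theorem. Our sweepouts are finite sequences of sets in which consecutive terms differ, in an arbitrary way, inside one ball of a fixed radius. Away from two small balls, the resulting min-max limit is a local minimizer. No pull-tight, replacements, generic prescribing functions or auxiliary closed manifolds are needed.
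\end{abstract}

\maketitle

\section{Introduction}

Hypersurfaces with prescribed mean curvature (PMC) $h$ arise as critical points of the functional $\ah(E)=P(E)-\int_E h$, where $P$ is the perimeter. In a closed manifold they can be found by min-max methods. For $h=0$ this goes back to Almgren, Pitts \cite{pit} and Schoen--Simon \cite{ss}. Zhou and Zhu treated constant $h$ \cite{zz.cmc} and generic $h$ \cite{zz} in dimensions $3\le n+1\le 7$. In all dimensions, Dey \cite{dey} treated constant $h$, and Bellettini and Wickramasekera \cite{bw2} treated $h\geq 0$.

In a non-compact manifold a min-max sequence may also escape to infinity. For minimal hypersurfaces in manifolds of finite volume, Chambers and Liokumovich \cite{cl} ruled this out using nested sweepouts, and Song \cite{son} later found a different proof. PMC hypersurfaces were constructed by Mazurowski \cite{maz} for certain $h$ tending to a positive constant at infinity, and by Stryker \cite{str} for $h$ of one sign outside a compact set.

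Recently, Chambers, Dey, Liokumovich, Zhou and Zhu \cite{cdlzz} obtained a result in which $h$ may change sign anywhere. Say that $M$ has \emph{sublinear volume growth} if $\vol(B_R(p))=o(R)$ as $R\to\infty$ for some $p\in M$. Manifolds are connected. We keep the convention of \cite[Section 2]{cdlzz} that in the definition of $\ah$, and hence of the width $W^h(M)$, the sign of $h$ is chosen so that $\int_M h\ge 0$. (The functions $h$ and $-h$ have the same PMC hypersurfaces.) Our purpose is to give a simpler proof of their main theorem:

\begin{theorem}[{\cite[Theorem 1.1]{cdlzz}}]\label{t.main}
Suppose that the complete Riemannian manifold $M^{n+1}$, $n+1\ge 3$, has sublinear volume growth, and that $h\in C^\infty(M)\cap L^1(M)$ satisfies $W^h(M)>0$. Then $M$ contains an $h$-PMC hypersurface $\Si$ with optimal regularity such that $0<\cH^n(\Si)<\infty$.
\end{theorem}

Optimal regularity and $W^h(M)$ are recalled in Definitions \ref{d.opt} and \ref{d.width}.

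The proof in \cite{cdlzz} is built on the Almgren--Pitts theory for $\ah$, including interpolation, pull-tight, and the construction and gluing of replacements. That theory is first extended to all dimensions for generic $h$, and then to all $h$ by approximation. It is then applied to a sequence of closed manifolds, and an analysis of continuous nested sweepouts keeps some area in a fixed compact set.

We use a different class of sweepouts. Fix $r>0$, and consider finite chains of sets in which consecutive terms differ only inside a ball of radius $r$. \emph{No continuity or fineness condition is imposed inside that ball.} This has two effects. First, passing to any competitor in an $r$-ball is a single allowed step. So a limit of almost minimizing sets is itself a local minimizer, and its regularity is classical (Section \ref{s.minmax}). Second, chains with a given sequence of balls form a compact set, so we can minimize the sum of the energies of the terms. A suitable minimizer is nested and has ends of low energy, which is what prevents escape to infinity (Section \ref{s.good}). We obtain PMC hypersurfaces outside two arbitrarily small balls, stable at a fixed scale, and let the balls shrink to points (Section \ref{s.proof}).

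Beyond textbook geometric measure theory, we quote three local results: regularity of minimizers, compactness of stable PMC hypersurfaces, and removability of an isolated singularity. They are stated in Section \ref{s.prelim}, and all three are also used in \cite{cdlzz}. We use no result of \cite{cdlzz} or \cite{cl}, and no existence theorem for closed manifolds.

Several ideas are borrowed. Good sets, and the use of nestedness and submodularity against escape to infinity, come from \cite{cl,cdlzz}. The argument that makes a chain nested is that of Bienstock and Seymour \cite{bs} for graph searching. Combining deformations with disjoint supports is the idea of Almgren and Pitts \cite{pit}, and our almost minimizing condition is modelled on the one in \cite{cd}. Discrete families that change only in small balls appear as an approximation tool in \cite{gl}. Local minimizing properties of one-parameter min-max hypersurfaces were studied, using Almgren--Pitts regularity, in \cite{cls}. What appears to be new is to define the min-max value at a fixed scale $r$, and to obtain regularity from this.

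\subsection*{Statement on AI use}
This article was prepared and written by an AI model.

\section{Min-max construction}\label{s.minmax}

Throughout, $M^{n+1}$ is complete, $n\ge2$, $h\in C^\infty(M)\cap L^1(M)$ and $\int_Mh\ge0$. Let $\cm$ be the space of measurable sets $E\subset M$ with $P(E)<\infty$, modulo null sets. Such sets may have infinite volume. We write $E^c=M\setminus E$, $\del E$ for the support of the perimeter measure, and $|\del E|$ for the varifold of the reduced boundary. For $U$ open, put
\[
\ah(E,U)=P(E,U)-\int_{E\cap U}h,\qquad \ah(E)=\ah(E,M).
\]
Since $h\in L^1(M)$, the functional $\ah$ is bounded below, and in the $L^1_{\rm loc}$ topology it is lower semicontinuous with compact sublevel sets. The usual inequalities for the perimeter \cite[Lemma 12.22, Theorem 16.3]{mag} give
\begin{align}
\ah(E\cap F)+\ah(E\cup F)&\le \ah(E)+\ah(F),\label{e.sub}\\
\ah(E\cap F)+\ah(E\setminus F)&\le \ah(E)+2P(F).\label{e.cut}
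\end{align}

A properly immersed hypersurface is \emph{almost embedded} if near each point it consists of finitely many ordered graphs $u_1\le\dots\le u_k$. Its varifold counts each of these sheets, also where they coincide.

\begin{definition}[\cite{cdlzz}]\label{d.opt}
A closed $n$-rectifiable set $\Si\subset M$ is an \emph{$h$-PMC hypersurface with optimal regularity} if:
\begin{enumerate}[(i)]
\item $\Si\setminus\cS$ is a smooth almost embedded hypersurface, for some closed set $\cS$ of Hausdorff dimension at most $n-7$ (empty if $n\le 6$);
\item the first variation of its varifold $V$ is in $L^\infty_{\rm loc}(\|V\|)$ on $M$;
\item the mean curvature of $\Si\setminus\cS$ vanishes where $h=0$, and the rest of $\Si\setminus\cS$ is the image of an oriented manifold, properly immersed in $\{h\ne0\}\setminus\cS$, whose mean curvature vector is $h$ times a smooth unit normal.
\end{enumerate}
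\end{definition}

Let $\sG\subset\cm$ be a family of sets, which we call \emph{small}. It will be specified in Section \ref{s.good}. A set $E\in\cm$ is \emph{nontrivial} if neither $E$ nor $E^c$ is contained in a small set.

\begin{definition}
An \emph{$r$-chain} is a finite sequence $E_0,\dots,E_m$ in $\cm$ such that each $E_{j-1}\sd E_j$ is contained in a ball of radius $r$. It is an \emph{$r$-sweepout} if each of $E_0$ and $E_m^c$ is contained in a small set. We put
\[
\omega_r=\inf\Big\{\max_j\ah(E_j): (E_j)\text{ is an $r$-sweepout}\Big\}.
\]
\end{definition}

\begin{definition}\label{d.Q}
Let $\sigma>0$. The family $\sG$ has \emph{property $(Q_\sigma)$} if there is $\rho>0$ such that $\sup_{r\le\rho}\omega_r<\infty$ and the following holds. For all $r\le\rho$ and $L>\omega_r$ there is an $r$-sweepout $E_0,\dots,E_m$ with
\[
\max_j\ah(E_j)\le L,\qquad \ah(E_0),\ \ah(E_m)\le L-\sigma,\qquad E_1,\dots,E_{m-1}\text{ nontrivial}.
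\]
In this case we set $\Lambda=\sup_{r\le\rho}\omega_r+\sigma+\|h\|_{L^1}$.
\end{definition}

\begin{definition}
An \emph{$(r,\ve)$-reduction} of $E$ is an $r$-chain $E=F_0,F_1,\dots,F_k$ with
\[
\max_i\ah(F_i)\le\ah(E)+\ve,\qquad \ah(F_k)\le\ah(E)-3\ve,
\]
together with a compact set $K$, its \emph{support}, which contains every $E\sd F_i$. We call $E$ \emph{$(r,\ve)$-almost minimizing} in an open set $U$ if it has no $(r,\ve)$-reduction with support in $U$.
\end{definition}

Let $\alpha$ be such a reduction, and let $E'$ agree with $E$ in a neighborhood of $K$. Since the perimeter is local, the sets $F_i'=(F_i\cap K)\cup(E'\setminus K)$ satisfy
\[
\ah(F_i')-\ah(E')=\ah(F_i)-\ah(E).
\]
We may therefore regard $\alpha$ as a reduction of $E'$ too, and we write $\alpha E'=F_k'$. In particular, if $\alpha$ and $\beta$ are reductions of $E$ with disjoint supports, then each can be performed after the other, and $\alpha\beta E=\beta\alpha E$.

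\begin{theorem}\label{t.am}
If $\sG$ has property $(Q_\sigma)$, then there is $s>0$ with the following property. For every $\delta>0$ there is $r>0$ such that, for arbitrarily small $\ve>0$, one can find $p,q\in M$ and a nontrivial set $E$ with $P(E)\le\Lambda$ which is $(r,\ve)$-almost minimizing in
\[
B_s(x)\setminus\big(\overline B_\delta(p)\cup\overline B_\delta(q)\big)\qquad\text{for every }x\in M.
\]
\end{theorem}

\begin{proof}
Suppose not. Then the property fails for $s=1$ and some $\delta=\delta_1$. It also fails for $s=\delta_1$ and some $\delta=\delta_2$. Let $r=\min\{\rho,\delta_2\}$. We can then fix $\ve\in(0,\sigma/2)$ so small that every nontrivial $E$ with $P(E)\le\Lambda$ satisfies the following.
\begin{enumerate}
\item[(R1)] Given two balls of radius $\delta_1$, there is an $(r,\ve)$-reduction of $E$ whose support misses both.
\item[(R2)] Given a closed ball of radius $r$, there is an $(r,\ve)$-reduction of $E$ whose support misses it and lies in some ball of radius $\delta_1$.
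\end{enumerate}
Take the sweepout $E_0,\dots,E_m$ given by $(Q_\sigma)$ for $L=\omega_r+\ve$, and balls $B_j$ of radius $r$ containing $E_{j-1}\sd E_j$. Write $F\sim F'$ if some $r$-chain from $F$ to $F'$ has $\ah<\omega_r$ at every term. We will show that $E_0\sim E_m$, contradicting the definition of $\omega_r$.

Call $E_j$ \emph{low} if $\ah(E_j)<\omega_r-\ve$, and \emph{high} otherwise. Both $E_0$ and $E_m$ are low. Hence every high term is nontrivial, and it has perimeter at most $\Lambda$.

Let $1\le j\le m$. If $E_{j-1}$ and $E_j$ are both low, let $\alpha_j$ be the identity. Otherwise, apply (R2) to a high one of the two and to $\overline B_j$. The resulting $\alpha_j$ is a reduction of both sets. In either case $\alpha_jE_{j-1}$ and $\alpha_jE_j$ have $\ah<\omega_r$ and differ only in $B_j$, so
\[
\alpha_jE_{j-1}\sim\alpha_jE_j .
\]

If $E_j$ is low, then $E_j\sim\alpha E_j$ for every reduction $\alpha$ of $E_j$. If $E_j$ is high, then $\alpha_j$ and $\alpha_{j+1}$ are reductions, each supported in a ball of radius $\delta_1$. By (R1), $E_j$ has a reduction $\beta$ whose support misses both balls. For $\alpha\in\{\alpha_j,\alpha_{j+1}\}$ we get
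\[
\alpha E_j\sim\beta\alpha E_j=\alpha\beta E_j\sim\beta E_j,
\]
because along these chains $\ah\le(\omega_r+\ve)-3\ve+\ve$. Thus $\alpha_jE_j\sim\alpha_{j+1}E_j$ for all $0<j<m$, and
\[
E_0\sim\alpha_1E_0\sim\alpha_1E_1\sim\alpha_2E_1\sim\dots\sim\alpha_mE_m\sim E_m.\qedhere
\]
\end{proof}

Next we let $\ve\to0$ while keeping $r$ fixed. The notions of local minimality and stability are recalled in Section \ref{s.prelim}.

\begin{theorem}[Regularity]\label{t.reg}
Let $U$ be a bounded open set, $r>0$ and $\ve_k\to0$. Suppose that $E_k$ is $(r,\ve_k)$-almost minimizing in $U$, that $\sup_kP(E_k)<\infty$, and that $E_k\to E$ in $L^1_{\rm loc}(M)$. Then
\begin{enumerate}[(a)]
\item $E$ is locally $\ah$-minimizing in $U$;
\item $|\del E_k|\to|\del E|$ as varifolds in $U$;
\item the regular part of $\del E$ is stable in $U$.
\end{enumerate}
\end{theorem}

\begin{proof}
\textbf{Part 1: (a) and (b).} It suffices to prove (b) along a further subsequence of any given subsequence. So we may assume that $\sum_k\vol((E_k\sd E)\cap U)<\infty$. Let $B_R(x)\Subset U$, where $R\le r$ is less than the injectivity radius at $x$, and let $F\sd E\Subset B_R(x)$. Write $B_t=B_t(x)$. By the coarea formula, for almost every $t<R$,
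\[
\eta_k:=\cH^n\big((E_k\sd E)\cap\del B_t\big)\to0 .
\]
For almost every $t$ close to $R$, the sets $F_k=(F\cap B_t)\cup(E_k\setminus B_t)$ satisfy
\[
-3\ve_k<\ah(F_k)-\ah(E_k)\le\ah(F,B_t)-\ah(E_k,B_t)+\eta_k .
\]
The first inequality holds because otherwise the two-term chain $E_k,F_k$ would be a reduction supported in $\overline B_t$. With lower semicontinuity, this gives
\[
\ah(E,B_t)\le\liminf_k\ah(E_k,B_t)\le\limsup_k\ah(E_k,B_t)\le\ah(F,B_t),
\]
which proves (a). The choice $F=E$ shows that $P(E_k,B_t)\to P(E,B_t)$, and (b) follows from Reshetnyak's continuity theorem \cite[Theorem 2.39]{afp}.

\textbf{Part 2: (c).} By (a) and Theorem \ref{t.min}, $\del E\cap U$ is an embedded $h$-PMC hypersurface away from its singular set. Suppose that $\mathrm{II}(\varphi)<0$ for some $\varphi$ compactly supported in the regular part. Extend $\varphi\nu$ to a smooth vector field $X$ whose compact support $K\subset U$ misses the singular set. By a partition of unity, $X=X_1+\dots+X_N$, where $\spt X_i\subset K$ lies in an open ball $B^i$ of radius $r$. For $t\in[-a,a]^N$ put
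\[
\psi_t(x)=\exp_x\Big(\sum_it_iX_i(x)\Big).
\]
If $a>0$ is small, each $\psi_t$ is a diffeomorphism, is the identity outside $K$, and maps $\spt X_i$ into $B^i$. Changing $t_i$ alone therefore changes $\psi_t(E_k)$ only inside $B^i$.

Let $f_k(t)=\ah(\psi_t(E_k))-\ah(E_k)$, and define $f$ in the same way from $E$. In terms of the tangential and full Jacobians,
\[
f_k(t)=\int\big(J_T\psi_t(x)-1\big)\,d|\del E_k|(x,T)-\int_{E_k}\big((h\circ\psi_t)J\psi_t-h\big).
\]
The integrands are smooth and vanish outside $K$, so $f_k\to f$ in $C^2$ by (b). The second derivative of $\theta\mapsto f(\theta,\dots,\theta)$ at $0$ is $\mathrm{II}(\varphi)<0$. After decreasing $a$, there is thus $c>0$ such that $g_k(\theta)=f_k(\theta,\dots,\theta)$ satisfies $g_k''\le-2c$ on $[-a,a]$ for all large $k$.

Fix such a $k$ with $3\ve_k\le ca^2$. Replacing $t$ by $-t$ if necessary, we may assume that $g_k'(0)\le0$. Then $g_k(\theta)\le-c\theta^2$ on $[0,a]$. Move from $0$ to $(a,\dots,a)$ in finitely many steps, changing one coordinate at a time, and staying so close to the diagonal that $f_k\le\ve_k$. The corresponding sets $\psi_t(E_k)$ form an $(r,\ve_k)$-reduction of $E_k$ with support $K$, a contradiction.
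\end{proof}

\begin{corollary}\label{c.minmax}
If $\sG$ has property $(Q_\sigma)$, then there is $s>0$ as follows. For every $\delta>0$ there are a set $E$ with $P(E)\le\Lambda$ and a union $D$ of at most two closed balls of radius $\delta$ such that
\begin{enumerate}[(a)]
\item $E$ is locally $\ah$-minimizing in $M\setminus D$;
\item in $M\setminus D$, the varifold $|\del E|$ is a limit of boundaries of nontrivial sets;
\item the regular part of $\del E$ is stable in $B_s(x)\setminus D$ for every $x\in M$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem \ref{t.am} gives $r>0$, a sequence $\ve_k\to0$, sets $E_k$ and points $p_k,q_k$. Along a subsequence, $E_k\to E$ in $L^1_{\rm loc}$, and each of the sequences $p_k$, $q_k$ either converges or tends to infinity. Let $D$ be the union of the closed $\delta$-balls about the limit points. Theorem \ref{t.reg} then applies in every open set $U\Subset B_s(x)\setminus D$.
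\end{proof}

\subsection{Preliminaries on regularity and stability}\label{s.prelim}

A set $E$ is \emph{locally $\ah$-minimizing} in $U$ if each point of $U$ lies in an open ball $B\subset U$ such that $\ah(E)\le\ah(F)$ whenever $E\sd F\Subset B$. An immersed hypersurface $\Si$ with unit normal $\nu$ is \emph{$h$-PMC} if $\operatorname{div}_\Si\nu=h$, so that its mean curvature vector is $h$ times the unit normal $-\nu$. It is \emph{stable in $U$} if the second variation of $\ah$,
\[
\mathrm{II}(\varphi)=\int_\Si|\nabla\varphi|^2-\big(\operatorname{Ric}(\nu,\nu)+|A|^2+\del_\nu h\big)\varphi^2,
\]
is nonnegative for all smooth functions $\varphi$ on the immersed manifold that have compact support in the preimage of $U$. We quote the following three theorems.

\begin{theorem}[{\cite{mor}; see also \cite[Section 2.2]{zz}, \cite[Part III]{mag}}]\label{t.min}
Let $E$ be locally $\ah$-minimizing in $U$. Outside a relatively closed set of Hausdorff dimension at most $n-7$, $\del E\cap U$ is a smooth embedded hypersurface, and it is $h$-PMC with respect to the outer normal.
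\end{theorem}

\begin{theorem}[\cite{ss,bw}]\label{t.cpt}
Let $E_i$ be locally $\ah$-minimizing in $U$, with $\sup_iP(E_i,U)<\infty$, and let the regular part of each $\del E_i$ be stable in $U$. Then, along a subsequence, $|\del E_i|$ converges in $U$ to an integral varifold $V$, and there is a relatively closed set $\cS\subset U$ of Hausdorff dimension at most $n-7$ with the following property. Near each point of $\spt\|V\|\setminus\cS$ and for large $i$, $\del E_i$ consists of a fixed number of disjoint graphs, which converge smoothly together with their outer normals.
\end{theorem}

This is the case of embedded boundaries in the compactness theorem of \cite[Section 1.3]{bw}, which allows $h$ to vanish and to change sign. The graphical convergence is the sheeting theorem (\cite[Theorem 1]{ss}, \cite[Section 6]{bw}) combined with elliptic estimates.

\begin{remark}\label{r.limit}
The limit graphs in Theorem \ref{t.cpt} are ordered, and on overlapping neighborhoods they are matched by their order. They form an almost embedded $h$-PMC hypersurface in $U\setminus\cS$ whose varifold is $V$. This hypersurface is stable in $U\setminus\cS$, because a test function can be transplanted to $\del E_i$ sheet by sheet.
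\end{remark}

\begin{theorem}[{\cite[Theorem B.1]{zhou}}]\label{t.rem}
Let $2\le n\le6$, and let $\Si$ be a stable almost embedded $h$-PMC hypersurface without boundary in a small punctured ball $B_t(z)\setminus\{z\}$. If $\Si$ defines a varifold in $B_t(z)$ with bounded generalized mean curvature, then $\Si$ extends smoothly across $z$ as an almost embedded hypersurface.
\end{theorem}

\section{Good sets}\label{s.good}

The goal of this section is Proposition \ref{p.Q}, which shows that a good set gives rise to a family $\sG$ with property $(Q_\sigma)$. It rests on two elementary bounds, Propositions \ref{p.lower} and \ref{p.upper}, which are proved in Section \ref{s.bounds}.

For a bounded open set $\Om$ with smooth boundary, let
\[
W^h(\Om)=\inf_\Phi\sup_{t\in[0,1]}\ah(\Phi(t),\Om).
\]
Here $\Phi$ ranges over the paths of Caccioppoli sets in $\Om$, from $\emptyset$ to $\Om$, that are continuous in the flat (that is, $L^1$) topology. The next definition agrees with that of \cite{cdlzz} up to constants.

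\begin{definition}\label{d.good}
$\Om$ is \emph{$h$-good} if there is a number $\sigma$ with
\[
P(\Om)+\int_{\Om^c}|h|<\sigma<\tfrac15W^h(\Om).
\]
\end{definition}

Fix such $\Om$ and $\sigma$ for the rest of this section.

\begin{proposition}\label{p.lower}
There are $\rho,\tau>0$ such that every $\rho$-chain $E_0,\dots,E_m$ with $\vol(\Om\cap E_0)\le2\tau$ and $\vol(\Om\setminus E_m)\le2\tau$ satisfies $\max_j\ah(E_j)>3\sigma$.
\end{proposition}

\begin{proposition}\label{p.upper}
There is $C<\infty$ such that, for every $r>0$, some $r$-chain from $\emptyset$ to a set containing $\Om$ has $\ah\le C$ at every term.
\end{proposition}

With $\tau$ as in Proposition \ref{p.lower}, we define the family of small sets by
\begin{equation}\label{e.small}
\sG=\Big\{G\in\cm:\ P(G)+\int_G|h|<\sigma,\ \ \vol(G\cap\Om)<\tau\Big\}.
\end{equation}
Both $\emptyset$ and $\Om^c$ are small.

\begin{proposition}\label{p.Q}
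The family $\sG$ has property $(Q_\sigma)$.
\end{proposition}

\begin{proof}
By Proposition \ref{p.upper}, $\omega_r\le C$ for all $r$. Let $\rho$ be as in Proposition \ref{p.lower}, $r\le\rho$ and $L>\omega_r$. Consider small sets $G_0,G_1$, balls $B_1,\dots,B_m$ of radius $r$, and sets $E_0,\dots,E_m\in\cm$ such that
\begin{equation}\label{e.adm}
E_0\subset G_0,\qquad E_m\supset G_1^c,\qquad E_j\subset E_{j-1}\cup B_j\ \ (1\le j\le m),\qquad \max_j\ah(E_j)\le L .
\end{equation}
Such data exist because $L>\omega_r$. Note that \eqref{e.adm} restricts only how the sets grow. Choose the data with $m$ as small as possible, and fix $m$, $G_0$, $G_1$ and the balls.

The tuples $(E_j)$ satisfying \eqref{e.adm} form a compact set in $L^1_{\rm loc}$, and so do those among them that minimize $\sum_j\ah(E_j)$. Among the latter, choose one that minimizes $\sum_j\int_{E_j}w$, where $w$ is a fixed positive integrable function. The terms $E_1,\dots,E_{m-1}$ are nontrivial, since otherwise an initial or final part of the sequence could be discarded.

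\emph{The sequence is nested.} Let $1\le j\le m$. Replacing $E_j$ by $E_{j-1}\cup E_j$ preserves the inclusions in \eqref{e.adm}. Hence $\ah(E_{j-1}\cup E_j)\ge\ah(E_j)$, and \eqref{e.sub} gives
\[
\ah(E_{j-1}\cap E_j)\le\ah(E_{j-1}).
\]
Replacing $E_{j-1}$ by $E_{j-1}\cap E_j$ also preserves the inclusions, so it produces another minimizer of $\sum_j\ah(E_j)$. The second minimization then forces $E_{j-1}\subset E_j$. In particular $E_{j-1}\sd E_j\subset B_j$, so $(E_j)$ is an $r$-sweepout.

\emph{The ends have low energy.} For any $j$, nestedness shows that the inclusions in \eqref{e.adm} are preserved if we replace $E_0$ by the larger set $E_j\cap G_0$, or $E_m$ by the smaller set $E_j\cup G_1^c$. Therefore
\[
\ah(E_j\cap G_0)\ge\ah(E_0),\qquad \ah(E_j\cup G_1^c)\ge\ah(E_m).
\]
Since $\int_Mh\ge0$, we have $\ah(G_1^c)\le P(G_1)+\int_{G_1}|h|<\sigma$. Now \eqref{e.cut} and \eqref{e.sub} give, for all $j$,
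\begin{align*}
\ah(E_j\setminus G_0)&\le\ah(E_j)+2P(G_0)-\ah(E_j\cap G_0)\le L+2\sigma-\ah(E_0),\\
\ah(E_j\setminus G_1)&\le\ah(E_j)+\ah(G_1^c)-\ah(E_j\cup G_1^c)\le L+\sigma-\ah(E_m).
\end{align*}
For $i=0,1$, the $r$-chain $(E_j\setminus G_i)_j$ starts with a subset of $G_0$ and ends with a set containing $(G_0\cup G_1)^c$. By Proposition \ref{p.lower}, each left-hand side above exceeds $3\sigma$ for some $j$. Hence $\ah(E_0)$ and $\ah(E_m)$ are at most $L-\sigma$.
\end{proof}

\subsection{Proofs of the two bounds}\label{s.bounds}

\begin{proof}[Proof of Proposition \ref{p.lower}]
Choose $\rho>0$ so that $2\rho$ is less than the injectivity radius on $\overline\Om$ and
\begin{equation}\label{e.ball}
P(B_t(x))+\int_{B_t(x)}|h|\le\frac\sigma2\qquad\text{for all }x\in\overline\Om,\ t\le2\rho .
\end{equation}
Cover $\overline\Om$ by balls $B_\rho(x_1),\dots,B_\rho(x_N)$ with $x_i\in\overline\Om$, and choose $\tau>0$ with
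\[
2\tau\Big(\frac N\rho+\sup_\Om|h|\Big)\le\frac\sigma2 .
\]
Given the chain, put $a=\max_j\ah(E_j,\Om)$, so that $a\le\max_j\ah(E_j)+\sigma$. We construct a continuous path in $\Om$ from $\emptyset$ to $\Om$ along which $\ah(\cdot,\Om)\le a+\sigma$. This gives $5\sigma<W^h(\Om)\le\max_j\ah(E_j)+2\sigma$, as required. In the construction, all sets are intersected with $\Om$.

Consecutive terms agree outside a ball $B_{2\rho}(x)$ with $x\in\overline\Om$. The paths $E_{j-1}\setminus B_t(x)$ and $E_j\setminus B_t(x)$, $0\le t\le2\rho$, therefore end at the same set. Together they join $E_{j-1}$ to $E_j$, and by \eqref{e.ball} they satisfy $\ah(\cdot,\Om)\le a+\sigma/2$.

To join $E_0$ to $\emptyset$, put $F_0=E_0$ and $F_i=F_{i-1}\setminus B_{t_i}(x_i)$ for $1\le i\le N$. By the coarea formula we can choose $t_i\in(\rho,2\rho)$ with
\[
P(F_i,\Om)-P(F_{i-1},\Om)\le\cH^n\big(F_{i-1}\cap\del B_{t_i}(x_i)\big)\le2\tau/\rho .
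\]
Then $F_N=\emptyset$. Join $F_{i-1}$ to $F_i$ by the path $F_{i-1}\setminus B_t(x_i)$, $0\le t\le t_i$. Along these paths the perimeter in $\Om$ is at most $P(E_0,\Om)+2N\tau/\rho+\sigma/2$, and the integral of $h$ differs from its initial value by at most $2\tau\sup_\Om|h|$. So $\ah(\cdot,\Om)\le a+\sigma$. Applying this construction to $\Om\setminus E_m$ and taking complements in $\Om$ joins $E_m$ to $\Om$, with the same estimates.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.upper}]
Cover $\overline\Om$ by finitely many smoothly embedded closed cubes, independently of $r$. Subdivide each by a grid so fine that every cell lies in a ball of radius $r$. Starting from $\emptyset$, add the cells one at a time, cube after cube, in lexicographic order within each cube. An initial segment of the cells of one cube is a union of at most $n+1$ coordinate boxes. Hence the perimeters along this chain are bounded independently of $r$, and so is $\ah$.
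\end{proof}

\section{Proof of the main theorem}\label{s.proof}

\begin{definition}[\cite{cdlzz}]\label{d.width}
The width $W^h(M)$ is the infimum of $\liminf_{i\to\infty}W^h(\Om_i)$ over all exhaustions $\Om_1\subset\Om_2\subset\cdots$ of $M$ by bounded open sets with smooth boundary.
\end{definition}

The following observation is from \cite{cl,cdlzz}. We include its proof.

\begin{lemma}\label{l.good}
If $M$ has sublinear volume growth and $W^h(M)>0$, then $M$ contains an $h$-good set.
\end{lemma}

\begin{proof}
Smoothing the distance from $p$ gives a smooth function $f$ with $|f-\operatorname{dist}(p,\cdot)|\le1$ and $|\nabla f|\le2$. By the coarea formula and Sard's theorem, $f$ has regular values $t_i\in(2^i,2^{i+1})$ with
\[
\cH^n(\{f=t_i\})\le2^{1-i}\vol\big(B_{2^{i+1}+1}(p)\big)\to0 .
\]
The sets $\Om_i=\{f<t_i\}$ exhaust $M$, and $P(\Om_i)+\int_{\Om_i^c}|h|\to0$. Since $\liminf_iW^h(\Om_i)>0$, the set $\Om_i$ is $h$-good for large $i$.
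\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Let $\Om$ be $h$-good, and define $\sG$ by \eqref{e.small}. By Proposition \ref{p.Q}, Corollary \ref{c.minmax} applies. Let $E_i$ and $D_i$ be the sets it gives for $\delta=1/i$. The numbers $s$ and $\Lambda$ do not depend on $i$. Along a subsequence, the centers of the balls in $D_i$ converge or tend to infinity. Let $Z$ be the set of their limits. It has at most two points, and every compact subset of $M\setminus Z$ misses $D_i$ for large $i$.

Theorem \ref{t.cpt} applies in every open set $U\Subset B_s(x)\setminus Z$. By a diagonal argument, a subsequence of $|\del E_i|$ converges in $M\setminus Z$ to an integral varifold $V$ of mass at most $\Lambda$. By Remark \ref{r.limit}, there is a relatively closed set $\cS\subset M\setminus Z$ of dimension at most $n-7$ outside which $V$ is the varifold of an almost embedded $h$-PMC hypersurface. This hypersurface is stable in $B_s(x)\setminus(Z\cup\cS)$ for every $x\in M$. We extend $V$ to $M$ by setting $\|V\|(Z)=0$, and let $\Si=\spt\|V\|$.

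\textbf{Step 1: $V\neq0$.} Since $\Om^c$ is small and the inequalities in \eqref{e.small} are strict, the set
\[
G=\Om^c\cup\bigcup_{z\in Z}B_t(z)
\]
is small for some $t>0$. Choose a connected open set $U$ with $\overline{G^c}\subset U\Subset M\setminus Z$. Suppose that $V=0$. Then the mass of $|\del E_i|$ in $\overline U$ tends to zero, so Corollary \ref{c.minmax}(b) provides nontrivial sets $F_i$ with $P(F_i,U)\to0$. As $U$ is connected, a subsequence converges in $L^1(U)$ to $\emptyset$ or to $U$. The complement of a nontrivial set is nontrivial, so we may assume that $\vol(F_i\cap U)\to0$. Since $\overline{G^c}\subset U$,
\[
P(G\cup F_i)=P(G\cup F_i,U)\le P(G)+P(F_i,U),\qquad \vol(F_i\setminus G)\to0 .
\]
Thus $G\cup F_i$ is small for large $i$. It contains $F_i$, a contradiction. So $V\ne0$, and because $V$ is integral,
\[
0<\cH^n(\Si)\le\|V\|(M)\le\Lambda .
\]

\textbf{Step 2: the first variation.} We claim that
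\begin{equation}\label{e.var}
|\delta V(X)|\le\int|h||X|\,d\|V\|
\end{equation}
for all compactly supported $C^1$ vector fields $X$ on $M$. The argument is standard (compare \cite{hl}). The set $E_i$ is a critical point of $\ah$ in $M\setminus D_i$, so \eqref{e.var} holds when $\spt X$ misses $Z$. Let $z\in Z$ and $d=\operatorname{dist}(z,\cdot)$. For $X$ supported near $z$, apply \eqref{e.var} to $\chi(d/t)X$, where the cutoff $\chi$ vanishes on $[0,\frac12]$ and equals $1$ on $[1,\infty)$. The term containing $\chi'$ is bounded by
\begin{equation}\label{e.err}
C\,t^{-1}\,\|V\|(B_t(z))\sup_{B_t(z)}|X| .
\end{equation}
If $X(z)=0$, this tends to zero as $t\to0$, because $\|V\|(\{z\})=0$. So \eqref{e.var} holds for such $X$. The proof of the monotonicity formula centered at $z$ \cite[\S17]{sim} uses only vector fields of the form $\gamma(d)\,d\nabla d$, and these vanish at $z$. Hence $\|V\|(B_t(z))\le Ct^n$ for small $t$. As $n\ge2$, \eqref{e.err} now tends to zero for every $X$, and the claim follows by a partition of unity.

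\textbf{Step 3: the points of $Z$.} If $n\ge7$, then $\cS\cup Z$ is closed in $M$ and has dimension at most $n-7$, and we take it as the singular set. If $n\le6$, then $\cS=\emptyset$ and $\Si$ is stable in a punctured ball about each point of $Z$. By \eqref{e.var} and Theorem \ref{t.rem}, $\Si$ is smooth and almost embedded across $Z$, and its sheets are $h$-PMC there by continuity.

This proves (i) in Definition \ref{d.opt}, and (ii) is \eqref{e.var}. For (iii), restrict the $h$-PMC immersion to $\{h\ne0\}$ and pass to the orientation cover of its domain if necessary.
\end{proof}

\end{document}
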